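\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bF}{\overline{\mathbb{F}}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\br}{\overline{\rho}}
\newcommand{\bc}{\overline{\chi}_p}
\newcommand{\bS}{\overline{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\w}{\omega}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\St}{{\rm St}_2}
\newcommand{\lra}{\longrightarrow}

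\title[Weight reduction by a linear recurrence]
{Weight reduction for mod $p$ Siegel modular forms of degree 2
by a linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yamauchi's weight reduction for mod $p$ Siegel
modular forms of degree 2, and lower his bound $p^4+p^2+2p+1$ to
$2p^2+2p+3$. The multiplicity of a Hecke eigensystem satisfies a linear
recurrence in the weight, and this replaces the theta operators and the
partial Hasse invariants. The original statement also asserts that the form
of reduced weight can be chosen non-zero on the superspecial locus. We show
that this clause is false: the symmetric cube of $\Delta$ modulo $11$ is a
counterexample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Galois representation of a mod $p$ elliptic eigenform has a cyclotomic
twist which arises in the same level and in weight at most $p+1$. This is one
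of the steps in Edixhoven's proof \cite{Edix} of the weight part of Serre's
conjecture \cite{Se87}. Yamauchi \cite{Y} gave an analogue for $GSp_4$, which
is the subject of this paper.

Fix a prime $p\ge5$ and a principal level $N\ge3$ prime to $p$. A mod $p$
Siegel eigenform $F$ of degree 2 has a semisimple Galois representation
$\br_{F,p}$, determined by its Hecke eigenvalues outside $pN$. We write
$\sim$ for equivalence of semisimplifications in ${\rm GL}_4(\bF_p)$, and
$\bc$ for the mod $p$ cyclotomic character.

\begin{thm}\label{main}
Let $\br:G_\Q\lra{\rm GSp}_4(\bF_p)$, possibly reducible, come from a mod $p$
Siegel cuspidal eigenform $G$ of level $N$ and weight $(k'_1,k'_2)$. Let
$0\le r\le p-4$ with $r\equiv k'_1-k'_2 \pmod 2$. Then there are an integer
$0\le\alpha\le p-2$ and a mod $p$ Siegel cuspidal eigenform $F$ of level $N$
and weight $(k_1,k_2)$ such that
\begin{enumerate}
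\item $k_1-k_2=r$ and $4\le k_2\le 2p^2+2p+3$,
\item $\br\sim\bc^{\,\alpha}\otimes\br_{F,p}$.
\end{enumerate}
\end{thm}

The main theorem of \cite{Y}, Theorem 1.1 there, asks for an $F$ with three
properties:
\begin{itemize}
\item[(Y1)] $p>k_1-k_2+3$ and $k_2\le p^4+p^2+2p+1$;
\item[(Y2)] $F$ is non-zero at some superspecial point;
\item[(Y3)] $\br\sim\bc^{\,\alpha}\otimes\br_{F,p}$.
\end{itemize}
Theorem 1.2 there prescribes $k_1-k_2$ in addition, with the same range as our
$r$. Thus Theorem \ref{main} contains (Y1) and (Y3) for both statements, under
the same hypotheses and with a smaller bound. \emph{It does not contain
{\rm(Y2)}, and the statements of \cite{Y} are false if {\rm(Y2)} is kept.}

\begin{thm}\label{counter}
Let $E/\Q$ be an elliptic curve with multiplicative reduction at $p$, such
that $p\nmid{\rm ord}_p(j_E)$ and $G_\Q\lra{\rm Aut}(E[p])$ is surjective.
\begin{enumerate}
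\item Let $F$ be a mod $p$ Siegel eigenform of any level $N\ge3$ prime to $p$
and of weight $(k_1,k_2)$ with $k_1-k_2\le p-2$. If $\br_{F,p}$ is a
cyclotomic twist of $\Sym^3E[p]$, then $F$ vanishes at every superspecial
point.
\item For $p=11$ the curve $E=X_0(11)$ satisfies the hypotheses, and
$\br=\Sym^3E[11]$ comes from a cuspidal eigenform of level one, hence of every
level $N$. For this $\br$ no $F$ satisfies {\rm(Y1)}, {\rm(Y2)} and {\rm(Y3)}.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} has two steps. Let $c(k)$ be the multiplicity
with which the eigensystem of $G$ and its twists occur in the cusp forms of
weight $(k+r,k)$. For $k\ge4$ it is an Euler characteristic, by the vanishing
theorem of Lan and Suh, which is also used in \cite{Y}. Comparing the two
filtrations of the de Rham bundle, we find that $c(k)$ satisfies the linear
recurrence with characteristic polynomial
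\begin{equation}\label{Q}
Q(X)=(X^{p-1}-1)(X^{p+1}-1)(X^{p^2-1}-1)(X^{p^2+1}-1).
\end{equation}
On the other hand, Serre's vanishing theorem gives $c(k)\neq0$ for some large
$k$, on which we need no bound. Hence $c$ cannot vanish at
$\deg Q=2p^2+2p$ consecutive integers $\ge4$. We use no theta operator, no
partial Hasse invariant, and no Ekedahl--Oort stratum of positive dimension.

Section \ref{forms} collects the standard facts that we need. The recurrence
is proved in Section \ref{euler} and Theorem \ref{main} in Section
\ref{reduction}. Theorem \ref{counter} is proved in Section
\ref{superspecial}, with a local lemma postponed to the appendix. It relies on
deep results about automorphic forms, none of which enters the proof of Theorem
\ref{main}.

Several ideas come from earlier work. Taking the leading term of a form along
the superspecial locus, and lifting by ampleness, is Ghitza's method
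\cite{Gh1}, \cite{Gh2}. It follows Serre \cite{Se96} and was extended in
\cite{GK} and \cite{TY}. We lift from an infinitesimal neighbourhood of that
locus, which is what allows us to prescribe $r$. The comparison of the two
filtrations was applied to Chern classes by van der Geer \cite{vdG} and
Esnault--Viehweg \cite{EV}, and the relations it gives are those in Cooper's
description of the Grothendieck group of the stack of $G$-zips \cite{Coo}. For
$GL_2$, the dependence of generalized eigenspaces on the weight was studied by
Jochnowitz \cite{Joc}. Theorem \ref{counter} is modelled on Serre's
\emph{tr\`es ramifi\'e} case \cite{Se87}. Theta operators for $GSp_4$ have been
developed further by Ortiz \cite{Ort}, with applications to Serre weights. We
know of no other treatment of an explicit bound valid for all eigensystems.

\section{Siegel modular forms of degree 2}\label{forms}

\subsection{Automorphic bundles}
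Let $S$ be the Siegel threefold over $\bF_p$ of principal level $N$. It may be
the whole moduli space, with the adelic Hecke operators, or one connected
component, with the classical ones. The proof of Theorem \ref{main} is the same
in both cases. Let $\bS$ be a smooth projective toroidal compactification with
boundary divisor $\cC$, let $\E$ be the Hodge bundle on $\bS$, and put
$\w=\det\E$. The map $\pi:\bS\lra S^*$ to the minimal compactification is an
isomorphism over $S$, and a power of $\w$ is the pullback of an ample line
bundle on $S^*$ \cite[Chapter V]{FC}.

An algebraic representation $W$ of $GL_2$ over $\bF_p$ gives a vector bundle
$\E_W$. This is an exact tensor functor which sends the standard representation
$\St$ to $\E$, and Frobenius twists to Frobenius pullbacks. Put
$\w_{(k_1,k_2)}=\Sym^{k_1-k_2}\E\otimes\w^{k_2}$. The space of cusp forms of
weight $(k_1,k_2)$ is $H^0(\bS,\w_{(k_1,k_2)}(-\cC))$.

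\subsection{Hecke operators}
Let $\T$ be the commutative Hecke algebra outside $pN$ over $\bF_p$. By a
\emph{Hecke bundle} we mean a $GSp_4(\A_f^p)$-equivariant vector bundle on the
tower of toroidal compactifications of level prime to $p$. Each $\E_W$ is one.
For a Hecke bundle $\cV$, pullback and trace make $H^i(\bS,\cV(-\cC))$ a
finite-dimensional $\T$-module, and equivariant short exact sequences give
$\T$-linear long exact sequences (see \cite[Section 8]{GK}). Over $S$ the Hecke
correspondences are finite \'etale.

Changing the equivariant structure by a power of the similitude multiplies each
double coset operator of similitude $n$ by $n^\alpha$, for a fixed
$\alpha\in\Z/(p-1)$. We call this a \emph{twist}, and write $\approx$ for an
isomorphism which is equivariant up to twist. Twisting an eigensystem
multiplies the roots of its Hecke polynomial at $\ell$ by $\ell^\alpha$, so it
tensors the Galois representation with $\bc^{\,\alpha}$.

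Let $\Lambda$ be the finite set of twists of the eigensystem of $G$. For a
finite-dimensional $\T$-module $M$, let $M_\Lambda$ be the sum of its
generalized eigenspaces for the members of $\Lambda$. The functor
$M\mapsto M_\Lambda$ is exact, and $\dim M_\Lambda$ is unchanged by twisting.
We have $M_\Lambda\ne0$ exactly when $M$ contains an eigenvector with
eigensystem in $\Lambda$. In that case we say that $\Lambda$ \emph{occurs} in
$M$.

\subsection{The de Rham bundle}
Let $\cH$ be the canonical extension to $\bS$ of the first de Rham cohomology
of the universal abelian surface. Its Hodge and conjugate filtrations are exact
sequences of Hecke bundles
\begin{equation}\label{two}
0\lra\E\lra\cH\lra\E'\lra0,\qquad
0\lra\E'^{(p)}\lra\cH\lra\E^{(p)}\lra0,
\end{equation}
where $\E'\approx\E^\vee$ by the polarization. For their extension over the
boundary see \cite[Chapter VI]{FC} and \cite[Section 6]{GK}. Over $S$ we also
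have the Kodaira--Spencer isomorphism $\Omega^1_S\approx\Sym^2\E$.

Finally we quote the vanishing theorem of Lan and Suh
\cite[Theorem 8.13]{LS}, in the form made explicit for $GSp_4$ in
\cite[Section 5]{CG}.

\begin{thm}[Lan--Suh]\label{LS}
If $0\le r\le p-4$ and $k\ge4$, then $H^i(\bS,\w_{(k+r,k)}(-\cC))=0$ for all
$i>0$.
\end{thm}

\section{Euler characteristics}\label{euler}
For a Hecke bundle $\cV$ put
$$\chi_\Lambda(\cV)=\sum_i(-1)^i\dim H^i(\bS,\cV(-\cC))_\Lambda .$$
This integer is additive in exact sequences and invariant under twists. Taking
characters identifies the Grothendieck ring of algebraic representations of
$GL_2$ with the ring $\mathcal R$ of symmetric elements of
$\Z[x^{\pm1},y^{\pm1}]$. So $W\mapsto\chi_\Lambda(\E_W)$ defines an additive map
$\chi_\Lambda:\mathcal R\lra\Z$. The line bundle $\w$ corresponds to $z=xy$.

\begin{prop}\label{rec}
With $Q$ as in \eqref{Q}, we have $\chi_\Lambda(Q(z)f)=0$ for every
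$f\in\mathcal R$.
\end{prop}

\begin{proof}
The set $J=\{j\in\mathcal R\mid\chi_\Lambda(j\mathcal R)=0\}$ is an ideal, and
$\mathcal R/J$ is torsion-free. All congruences below are modulo $J$. Frobenius
twist is the ring endomorphism $\psi:x\mapsto x^p,\ y\mapsto y^p$ of
$\mathcal R$. Put
$$h=x+y+x^{-1}+y^{-1},\qquad a=z+z^{-1},\qquad b=x/y+y/x .$$
The graded pieces of $\cH$ for the two filtrations \eqref{two} have total
classes $h$ and $\psi h$. For the induced filtrations on $\wedge^2\cH$ the
total classes are $a+b+2$ and $\psi(a+b+2)$. Computing
$\chi_\Lambda(\cH\otimes\E_W)$ and $\chi_\Lambda(\wedge^2\cH\otimes\E_W)$ in
both ways, for all $W$, gives
$$\psi h\equiv h,\qquad \psi(a+b)\equiv a+b .$$
Since $h^2=(a+2)(b+2)$, it follows that
\begin{equation}\label{fixed}
\psi s\equiv s\quad\text{for every symmetric polynomial $s$ in $a,b$ over $\Z$.}
\end{equation}

Let $P\in\Z[X]$ be the polynomial with $P(t+t^{-1})=t^p+t^{-p}$, so that
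$\psi a=P(a)$ and $\psi b=P(b)$. Put $d=a-b$. Then $\psi d=gd$, where
$g=(P(a)-P(b))/(a-b)$ is a symmetric polynomial in $a,b$. Apply $\psi$ and
$\psi^2$ to $2a=(a+b)+d$. By \eqref{fixed} we get
$$2(\psi a-a)\equiv(g-1)d,\qquad 2(\psi^2a-a)\equiv(g^2-1)d .$$
Again by \eqref{fixed}, $(g^2-1)d^2=\psi(d^2)-d^2\equiv0$. Multiplying the two
congruences and cancelling $4$, we find $(\psi a-a)(\psi^2a-a)\in J$. Since
$$\psi^ia-a=z^{-p^i}(z^{p^i-1}-1)(z^{p^i+1}-1)$$
and $z$ is a unit, this says that $Q(z)\in J$.
\end{proof}

\section{Weight reduction}\label{reduction}
We first find $\Lambda$ in a weight with the prescribed difference, without
bounding the weight.

\begin{prop}\label{occurs}
Let $r\ge0$ and $r\equiv k'_1-k'_2\pmod 2$. Then $\Lambda$ occurs in
$H^0(\bS,\w_{(k+r,k)}(-\cC))$ for some $k\ge4$.
\end{prop}

\begin{proof}
Let $\Sigma\subset S$ be the reduced superspecial locus and $\cI$ its ideal
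sheaf. It is finite, meets every component of $S$, and is stable under
prime-to-$p$ isogenies. The Hecke correspondences are \'etale, so they preserve
each $\cI^n$, and
\begin{equation}\label{graded}
\cI^n/\cI^{n+1}=\Sym^n\Omega^1_S|_\Sigma\approx\E_{\Sym^nU}|_\Sigma,
\qquad U=\Sym^2\St .
\end{equation}

On a superspecial abelian surface Frobenius kills $H^1(\mathcal O)$. Hence the
two filtrations \eqref{two} coincide over $\Sigma$, and there
$\E\simeq\E'^{(p)}\simeq\E^{(p^2)}$. Each fibre of $\E|_\Sigma$ thus has a
bijective $p^2$-linear endomorphism which commutes with prime-to-$p$ isogenies.
The bases fixed by it form a Hecke equivariant torsor over $\Sigma$ under the
finite group $\Gamma=GL_2(\F_{p^2})$. Taking sections of associated bundles, we
get an exact functor $W\mapsto SS(W)$ from finite-dimensional
$\bF_p[\Gamma]$-modules to $\T$-modules. For algebraic $W$ we have
$SS(W)=H^0(\Sigma,\E_W|_\Sigma)$.

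Since $G\neq0$, there is a largest $m$ such that $G$ is a section of
$\cI^m\w_{(k'_1,k'_2)}$. Its image modulo $\cI^{m+1}$ is a non-zero
eigenvector. By \eqref{graded}, $\Lambda$ occurs in
$$SS(\Sym^{k'_1-k'_2}\St\otimes{\det}^{k'_2}\otimes\Sym^mU).$$
By exactness it occurs in $SS(\sigma)$ for an irreducible $\Gamma$-module
$\sigma$ on which $-1$ acts by $(-1)^r$.

The group $\Gamma/\{\pm1\}$ acts faithfully on $U^\vee$. As $\bF_p$ is
infinite, it has a free orbit there. Restriction of polynomial functions to
this finite orbit is a surjection
$\bigoplus_n\Sym^nU\lra{\rm Ind}_{\{\pm1\}}^\Gamma\mathbf 1$. Tensoring with
$V=\Sym^r\St$, we obtain a surjection
$$\bigoplus_{n\ge0}V\otimes\Sym^nU\lra{\rm Ind}_{\{\pm1\}}^\Gamma V .$$
The target contains $\sigma$ by Frobenius reciprocity, because $-1$ acts on $V$
by $(-1)^r$. So $\sigma$ is a constituent of $V\otimes\Sym^nU$ for some $n$,
which we now fix.

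Let $k$ be divisible by $p^2-1$, so that $\det^k$ is trivial on $\Gamma$. By
\eqref{graded}, $\Lambda$ occurs in
$$H^0(S,\w_{(k+r,k)}\otimes\cI^n/\cI^{n+1})\ \subset\
H^0(S,\w_{(k+r,k)}\otimes\mathcal O_S/\cI^{n+1}).$$
Regard $\Sigma$ as a closed subscheme of $S^*$, and apply Serre's vanishing
theorem on $S^*$ to the coherent sheaf $\cI^{n+1}\pi_*(\Sym^r\E(-\cC))$. It
shows that the $\T$-linear restriction map
$$H^0(\bS,\w_{(k+r,k)}(-\cC))\lra
H^0(S,\w_{(k+r,k)}\otimes\mathcal O_S/\cI^{n+1})$$
is surjective for large and sufficiently divisible $k$. Hence $\Lambda$ occurs
in its source.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c(k)=\chi_\Lambda(\w_{(k+r,k)})$. By Theorem \ref{LS},
$$c(k)=\dim H^0(\bS,\w_{(k+r,k)}(-\cC))_\Lambda\qquad(k\ge4).$$
Write $Q=\sum_jq_jX^j$, which is monic of degree $2p^2+2p$. Proposition
\ref{rec} gives $\sum_jq_jc(k+j)=0$ for all $k\in\Z$. If $c(k)$ vanished for
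$4\le k\le2p^2+2p+3$, it would vanish for all $k\ge4$ by induction,
contradicting Proposition \ref{occurs}. So for some $k$ in this range there is
a cuspidal eigenform $F$ of weight $(k+r,k)$ with eigensystem in $\Lambda$.
Then $\br\sim\bc^{\,\alpha}\otimes\br_{F,p}$ for some $0\le\alpha\le p-2$.
\end{proof}

\section{Forms vanishing on the superspecial locus}\label{superspecial}
In this section $S$ is the whole moduli space. Nothing is lost, since an
eigenform on one component extends to an eigenform on all of them.

\subsection{Algebraic modular forms}
Let $D$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, and
let $G'=GU_2(D)$, the inner form of $GSp_4$ which is compact modulo centre at
$\infty$. Let $K_p=GU_2(\mathcal O_{D_p})$, and let $K_p^+$ be its pro-$p$
radical. The quotient $\Gamma'=K_p/K_p^+$ is the group of unitary similitudes
of $\F_{p^2}^2$. Let $K^p$ be the principal congruence subgroup of level $N$
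away from $p$. Since $N\ge3$, the group $\Gamma'$ acts freely on the finite set
$G'(\Q)\backslash G'(\A_f)/K^pK_p^+$. Write $A(W)$ for the space of equivariant
functions from this set to a $\Gamma'$-module $W$. It is an exact functor of
$W$. Fix $\bQ_p\simeq\mathbb C$. We quote three results.

\smallskip
\noindent(A) (Ghitza \cite[Sections 3 and 4]{Gh1}.) Up to twist, the Hecke
module $H^0(\Sigma,\w_{(k_1,k_2)}|_\Sigma)$ is $A(W)$ for an
$\bF_p[\Gamma']$-module $W$ of dimension $k_1-k_2+1$.

\smallskip
\noindent(B) An automorphic representation $\Pi$ of $G'(\A)$ with $\Pi_\infty$
trivial has a semisimple Galois representation
$\rho_\Pi:G_\Q\lra{\rm GL}_4(\bQ_p)$ matching its Hecke polynomials at almost
all primes. If $\rho_\Pi$ is irreducible, then it is de Rham at $p$ with four
consecutive Hodge--Tate weights, and its Frobenius-semisimple Weil--Deligne
representation at $p$ is the Gan--Tantono parameter of $\Pi_p$, up to an
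unramified twist.

This combines the following results. R\"osner and Weissauer \cite{RW} lift
$\Pi$ weakly to a cohomological representation of $GSp_4(\A)$. Its Galois
representation is reducible unless it is of general type, that is, neither
weakly Eisenstein nor endoscopic (see \cite{Wei}). For general type the lift
has weight $(3,3)$ and preserves the local parameters
(\cite[Section 11]{RW}; see also \cite[Theorem 2.4.6]{Swe}). One then transfers
to $GL_4$ by Arthur's classification \cite{GeT} and applies local-global
compatibility at $p$ \cite{BLGGT}, \cite{Car}.

\smallskip
\noindent(C) (Gan--Tantono \cite{GT}.) Let $\Pi_p$ be an irreducible
constituent of the representation of $G'(\Q_p)$ parabolically induced from an
irreducible representation $\xi\boxtimes\mu$ of the Levi subgroup
$D_p^\times\times\Q_p^\times$. On inertia its parameter is
$\mu\otimes(1\oplus\phi_\xi\oplus\det\phi_\xi)$, where $\phi_\xi$ is the
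parameter of $\xi$. Its monodromy operator $\cN$ satisfies $\cN^3\ne0$ only if
$\Pi_p$ is a twist of the Steinberg representation.

\begin{prop}\label{lift}
Let $F$ be an eigenform of weight $(k_1,k_2)$ with $k_1-k_2\le p-2$. Suppose
that $F|_\Sigma\ne0$ and that $\br_{F,p}$ is irreducible. Then a cyclotomic
twist of $\br_{F,p}$ has a lift $\rho$ with Hodge--Tate weights $0,1,2,3$ which
becomes semistable over a tamely ramified extension of $\Q_p$, with $\cN^3=0$.
\end{prop}

\begin{proof}
By (A), a twist of the eigensystem of $F$ occurs in $A(W)$ for some irreducible
$W$ of dimension less than $p$. Let $\Gamma'_1$ be a Sylow $p$-subgroup of
$\Gamma'$. It fixes a non-zero vector of $W$, so $W$ is a quotient of
$\bF_p[\Gamma'/\Gamma'_1]$. Hence $W$ is a constituent of the reduction of some
irreducible $\Theta\subset\bQ_p[\Gamma'/\Gamma'_1]$. The Steinberg
representation of $\Gamma'$ has dimension $p$ and stays irreducible modulo $p$,
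so $\Theta$ is not a twist of it.

By the exactness of $A$ and the lemma of Deligne--Serre \cite[6.11]{DS}, the
eigensystem lifts to $A(\Theta)$. This gives an automorphic representation
$\Pi$ with $\Pi_\infty$ trivial and $\Theta^\vee\subset\Pi_p^{K_p^+}$. In
particular $\Pi_p$ has a non-zero vector fixed by a pro-$p$ Iwahori subgroup.
It is therefore as in (C), with $\xi$ and $\mu$ of depth zero \cite{MP}, and
its parameter is tame. By the Iwasawa decomposition, the $K_p^+$-invariants of
a twisted Steinberg representation of $G'(\Q_p)$ are zero or a twisted
Steinberg representation of $\Gamma'$. They cannot contain $\Theta^\vee$, so
(C) gives $\cN^3=0$. Finally $\rho_\Pi$ is irreducible because its reduction
is. By (B), a cyclotomic twist of $\rho_\Pi$ is the required lift.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
(1) Suppose that $F|_\Sigma\ne0$. Since $p\ge5$, the representation
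$\Sym^3E[p]$ is absolutely irreducible, so Proposition \ref{lift} gives a lift
$\rho$. Choose a finite tamely ramified extension $K/\Q_p$ containing
$\zeta_p$, over which $\rho$ is semistable and $E$ is a Tate curve. The
valuation in $K$ of the Tate parameter $q$ is prime to $p$. Hence there is a
uniformizer $\varpi\in q^iK^{\times p}$ with $p\nmid i$, and
$K(E[p])=K(\varpi^{1/p})$.

A generator $\tau$ of ${\rm Gal}(K(\varpi^{1/p})/K)$ acts on a suitable basis
of $E[p]$ by $e_1\mapsto e_1$, $e_2\mapsto e_1+e_2$. In $\Sym^3E[p]$ we get
$$(\tau-1)^3e_2^3=6e_1^3\neq0 .$$
Realize $\rho$ on a lattice $T$ over the integers of a finite extension of
$\Q_p$, and regard $T$ as a $\Z_p$-module. The character $\bc$ is trivial on
$G_K$, and $\Sym^3E[p]$ is self-dual up to a power of $\bc$. So $T^\vee/pT^\vee$
has $\Sym^3E[p]$ as a $G_K$-quotient. This contradicts Lemma \ref{local} of the
appendix.

(2) The curve $X_0(11)$ has multiplicative reduction at $11$, with
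${\rm ord}_{11}(j)=-5$, and its mod $11$ representation is surjective
\cite[5.5]{Se72}. Its newform satisfies
$$q\prod_{n\ge1}(1-q^n)^2(1-q^{11n})^2\equiv q\prod_{n\ge1}(1-q^n)^{24}=\Delta
\pmod{11}.$$
By Ramakrishnan--Shahidi \cite[Theorem A$'$]{RS}, there is a holomorphic Siegel
cuspidal eigenform of level one whose spinor $L$-function is
$L(s,\Sym^3\Delta)$. Scale it to be integral with non-zero reduction at a prime
above $11$. The reduction is a cuspidal eigenform with Galois representation
$\Sym^3E[11]$. By (1), every $F$ which satisfies (Y1) and (Y3) for this
representation fails (Y2). \qed

\begin{rmk}
The form in (2) has weight $(23,13)$, so $k_1-k_2=p-1$. The proof of
\cite[Theorem 4.11]{Y} lowers such a difference by applying an operator
$\theta_1$, and this is where (Y2) is lost. Locally the coefficients of
$\theta_1$ are combinations of the determinant of the Hasse matrix and the
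entries of its adjugate. The Hasse matrix is zero at superspecial points, so
$\theta_1f$ vanishes on $\Sigma$ for every $f$. Since \cite{Y} deduces the bound
on $k_2$ from (Y2), Theorem \ref{main} also repairs the proof of that bound. We
have not determined for which $\br$ one can retain (Y2).
\end{rmk}

\appendix
\section{A lemma on semistable representations}
This appendix is used only for Theorem \ref{counter}. The cyclotomic character
has Hodge--Tate weight $1$.

\begin{lem}\label{local}
Let $p\ge5$, let $K/\Q_p$ be a finite extension containing $\zeta_p$, and let
$\varpi$ be a uniformizer. Let $T$ be a $G_K$-stable $\Z_p$-lattice in a
semistable representation with Hodge--Tate weights in $[0,3]$ and $\cN^3=0$.
Let $L$ be a quotient of $T^\vee/pT^\vee$ on which $G_K$ acts through
${\rm Gal}(K(\varpi^{1/p})/K)=\langle\tau\rangle$. Then $(\tau-1)^3L=0$.
\end{lem}

\begin{proof}
Let $\kappa$ be the residue field and $e$ the ramification index of $K$. Let
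$R=\varprojlim\mathcal O_{\overline K}/p$, with maximal ideal $\mathfrak m$.
Put $u=(\varpi^{1/p^n})_n\in R$ and $K_\infty=\bigcup_nK(\varpi^{1/p^n})$, and
normalize the valuation of $R$ by $v(u)=1/e$. Let
$\mathfrak S=W(\kappa)[[\,[u]\,]]\subset W(R)$, let
$\mathcal S\subset A_{\rm cris}$ be Breuil's divided power ring, and let $I_+$
be the kernel of the map $\mathcal S\lra W(\kappa)$ sending $[u]$ to $0$. Lift
$\tau$ to an element of $G_K$ fixing all $p$-power roots of unity
\cite[Lemma 5.1.2]{Liu1}. Put $\epsilon=\tau(u)/u$ and $t=-\log[\epsilon]$.

Let $M\subset T^\vee\otimes W(R)$ be the Frobenius pullback of the Kisin module
of $T$. It is an $\mathfrak S$-submodule with the following properties
\cite[Sections 3.1 and 3.2]{Liu2}.
\begin{itemize}
\item[(a)] The group $G_{K_\infty}$ fixes $M$ pointwise, and the image of $M$
in $T^\vee\otimes R$ has coordinates separable over $\kappa((u))$.
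\item[(b)] $W(R)M\supset\beta^3T^\vee$ for an element $\beta\in W(R)$ whose
image in $R$ has valuation $p/(p-1)$.
\item[(c)] The module
$\cM=\mathcal S\otimes_{\mathfrak S}M\subset T^\vee\otimes A_{\rm cris}$ has a
derivation $\cN$ which induces the monodromy operator on $(\cM/I_+\cM)[1/p]$,
and $\tau^n(x)=\sum_{i\ge0}n^i\frac{t^i}{i!}\cN^ix$ for $x\in M$ and $n\ge0$.
\end{itemize}
That $\cN$ preserves $\cM$, and not only $\cM[1/p]$, is the main result of
\cite{Liu1}. It applies because $3\le p-2$.

Put $s=3ep/(p-1)$, which is an integer since $\zeta_p\in K$. Let $\overline M$
be the image of $M$ in $L\otimes R$. The group $G_{K_\infty}$ acts trivially on
$L$, and it is the absolute Galois group of $\kappa((u))$. So (a) gives
$\overline M\subset L\otimes\kappa[[u]]$. By (b), $R\overline M\supset u^sL$.
As $R$ is faithfully flat over $\kappa[[u]]$, we conclude that
\begin{equation}\label{contains}
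\overline M\supset u^sL .
\end{equation}

We have $A_{\rm cris}/(p,{\rm Fil}^p)=R/\{v\ge p\}$ and $v(u^s)=3p/(p-1)<p$.
Hence there is a $G_K$-equivariant ring map
$A_{\rm cris}\lra\overline R=R/u^s\mathfrak m$. Since
$t\in([\epsilon]-1)A_{\rm cris}$ and $v(\epsilon-1)=p/(p-1)$, it sends $t^3$
into $u^s\overline R$. It kills $t^i/i!$ for $i>3$: for $i<p$ by valuation, and
for $i\ge p$ because $t^i/i!\in{\rm Fil}^p$. It sends $I_+$ into
$\mathfrak m\overline R$.

Let $x\in M$. Taking the third difference in $n$ of the formula in (c) gives
$$(\tau-1)^3x=t^3\cN^3x+\sum_{i>3}c_i\frac{t^i}{i!}\cN^ix,\qquad c_i\in\Z .$$
By hypothesis $\cN^3x\in I_+\cM$. Therefore $(\tau-1)^3x$ maps to zero in
$L\otimes\overline R$.

Given $f\in L$, use \eqref{contains} to choose $x$ with image $u^sf$. Since
$\epsilon\equiv1\bmod\mathfrak m$, the image of $u^s$ in $\overline R$ is fixed
by $\tau$. Hence $u^s(\tau-1)^3f=0$ in $L\otimes\overline R$. As $u^s\ne0$ in
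$\overline R$, we get $(\tau-1)^3f=0$.
\end{proof}

\end{document}
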